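\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title{Explicit proper colourings with few repeats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon and Tyomkyn proved that $K_n$ can be properly edge-coloured with $O(n)$ colours so that a given cycle has only boundedly many disjoint colour-isomorphic copies, and that $O(n^{(m+1)/m})$ colours achieve the same for a tree with $m$ edges. Their proof uses random polynomials and the Lang--Weil bound. We replace it with two explicit colourings, each verified by a short linear algebra argument. These have at most $8^\ell$ colour-isomorphic copies of the $\ell$-cycle and at most $(2m)^m$ of any $m$-edge tree, respectively. We also give short, self-contained proofs of their other main results.
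\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a proper edge-colouring of a complete graph uses few colours, then small coloured subgraphs are forced to recur. Conlon and Tyomkyn~\cite{CT} began the quantitative study of this phenomenon. Following them, we call several vertex-disjoint copies of a graph $H$ \emph{repeats} if any two are related by a colour-preserving isomorphism.

\begin{definition}
Let $k,n\geq 2$ and let $H$ be a graph with at least one edge. Then $f_k(n,H)$ is the least number of colours in a proper edge-colouring of $K_n$ without $k$ repeats of $H$.
\end{definition}

Clearly $n-1\leq f_k(n,H)\leq\binom n2$, and replacing $H$ by a graph containing it cannot increase $f_k(n,H)$. The paper~\cite{CT} has three main theorems, which we now recall. In all asymptotic statements, $n$ grows and the other parameters are fixed. The first theorem concerns two repeats.

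\begin{theorem}[{\cite[Theorem 1.3]{CT}}]\label{thm:two}
The following statements hold.
\begin{itemize}
\item[(i)] Forests have $f_2(n,H)=\Theta(n^2)$, and all other graphs have $f_2(n,H)=O(n^{2-\Omega(1)})$.
\item[(ii)] Non-bipartite graphs have $f_2(n,H)\leq n+1$.
\item[(iii)] Bipartite graphs with $e(H)\geq 2|H|-2$ have $f_2(n,H)=\Theta(n)$.
\item[(iv)] Some bipartite graphs have $n^{1+\Omega(1)}\leq f_2(n,H)\leq n^{2-\Omega(1)}$.
\end{itemize}
\end{theorem}

The other two give the order of $f_k(n,H)$ for every connected $H$ once $k$ is large.

\begin{theorem}[{\cite[Theorem 1.4]{CT}}]\label{thm:cycles}
If $H$ contains a cycle, then $f_k(n,H)=O(n)$ for some $k=k(H)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CT}}]\label{thm:trees}
Let $T$ be a tree with $m$ edges and let $k\geq 3$.
\begin{itemize}
\item[(i)] We have $f_k(n,T)=\Omega(n^{k/(k-1)})$, and $f_3(n,T)=\Theta(n^{3/2})$ when $m\geq 2$.
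\item[(ii)] We have $f_k(n,T)=\Omega(n^{(m+1)/m})$, and $f_{k'}(n,T)=O(n^{(m+1)/m})$ for some $k'=k'(T)$.
\end{itemize}
\end{theorem}

The main difficulty lies in Theorem~\ref{thm:cycles} and the upper bound in Theorem~\ref{thm:trees}(ii). These are proved together in~\cite[Theorem 4.1]{CT} by Bukh's random algebraic method~\cite{Bu,BC}. The edges are coloured by random polynomials and high moments of the number of copies with prescribed colours are estimated. A consequence of the Lang--Weil bound~\cite{LW} then turns these estimates into a uniform bound. A further argument controls the degrees in the colour classes, after which Vizing's theorem makes the colouring proper. No value of $k$ is obtained.

We know of no other proof of these two bounds in general. Ge, Jing, Xu and Zhang~\cite{GJXZ} settled the case $H=C_4$, with $k=3$, by giving the edge $xy$ the colour $x^2+xy+y^2$ and solving the resulting equations. Liu and Yang~\cite{LY} obtained further upper bounds using random polynomials, while Janzer~\cite{Ja} proved lower bounds for all even cycles.

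Our main contribution is a direct proof of both bounds, in the following stronger form.

\begin{theorem}\label{thm:main}
For all $n\geq 2$ and $m\geq 1$, there are explicit proper edge-colourings of $K_n$ with
\begin{itemize}
\item[(i)] $O(n)$ colours and no $8^\ell+1$ repeats of $C_\ell$ for any $\ell\geq 3$;
\item[(ii)] $O(n^{(m+1)/m})$ colours and no $(2m)^m+1$ repeats of any tree with $m$ edges.
\end{itemize}
\end{theorem}

The proof uses no probability or algebraic geometry, and the colourings are proper from the start. In each case the copies with prescribed colours solve a system of equations, and we bound the number of solutions by finding a small spanning set for the functions on the solution set.

After some preliminaries in Section~\ref{sec:prelim}, we open Section~\ref{sec:trees} with the proof of Theorem~\ref{thm:main}(ii) and prove Theorem~\ref{thm:main}(i) in Section~\ref{sec:cycles}. These two proofs use nothing beyond Section~\ref{sec:prelim}. To cover all three theorems of Conlon and Tyomkyn, we also prove the rest of Theorem~\ref{thm:trees} in Section~\ref{sec:trees} and Theorem~\ref{thm:two} in Section~\ref{sec:two}. Those arguments mostly streamline the original ones by known techniques. Section~\ref{sec:open} lists two questions. From now on, a \emph{colouring} is always a proper edge-colouring.

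\section{Preliminary Observations}\label{sec:prelim}

We regard a \emph{copy} of $H$ as an injective map $v\mapsto x_v$ from $V(H)$ to the vertices of a coloured complete graph. Its \emph{pattern} assigns to each edge $uv$ of $H$ the colour of $x_ux_v$. Thus $k$ repeats are $k$ vertex-disjoint copies with the same pattern. Since colourings are proper, a copy of a connected graph is determined by its pattern and the image of any one vertex.

By Lagrange interpolation, if $K$ is a field and $S\subseteq K^\ell$ is finite, then every function $S\to K$ is given by a polynomial. These functions form a $K$-vector space of dimension $|S|$. The following consequence is standard (see, for instance,~\cite[Chapter 5]{CLO}).

\begin{lemma}\label{lem:powers}
Let $K$ be a finite field and, for $1\leq i\leq\ell$, let $g_i\in K[t_1,\dots,t_\ell]$ have total degree less than $d_i$. Then the system $t_i^{d_i}=g_i(t_1,\dots,t_\ell)$, $1\leq i\leq \ell$, has at most $d_1\cdots d_\ell$ solutions in $K^\ell$.
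\end{lemma}

\begin{proof}
On the solution set, a monomial divisible by $t_i^{d_i}$ equals a combination of monomials of smaller total degree. Hence the functions on this set are spanned by the $d_1\cdots d_\ell$ monomials in which each $t_i$ has exponent less than $d_i$.
\end{proof}

\section{Trees}\label{sec:trees}

Let $q$ be an odd prime power, let $K=\F_{q^m}$ and let $N:K\to\F_q$ be the norm, given by
\[
N(z)=z\cdot z^q\cdots z^{q^{m-1}}.
\]
In their work on norm graphs, Koll\'ar, R\'onyai and Szab\'o~\cite{KRS} used commutative algebra to show that $m$ equations $N(z+a_i)=b_i$ with distinct $a_i$ have at most $m!$ common solutions. We need an analogue for quadratics. As any constant bound will do, partial fractions suffice.

\begin{lemma}\label{lem:norm}
Let $p_1,\dots,p_m\in K[t]$ be distinct monic irreducible quadratics and let $b_1,\dots,b_m\in\F_q$. Then at most $(2m)^m$ elements $z\in K$ satisfy $N(p_i(z))=b_i$ for all $i$.
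\end{lemma}

\begin{proof}
Let $S$ be the set of solutions. We work with functions $S\to K$, writing $t$ for the function $z\mapsto z$. No $p_i$ has a root in $K$, so we may let $R$ be the $K$-span of the $2m$ functions $1/p_i$ and $t/p_i$, which we call \emph{basic}. Let $W$ be the $K$-span of the products
\begin{equation}\label{eq:product}
r_0\,r_1^{q}\cdots r_{m-1}^{q^{m-1}}\qquad\text{with } r_0,\dots,r_{m-1}\in R.
\end{equation}
Since taking $q$th powers is additive, the products with every $r_j$ basic already span $W$. Hence $\dim W\leq(2m)^m$. On $S$ we have, for every $i$,
\begin{equation}\label{eq:one}
1=b_i\,(1/p_i)(1/p_i)^q\cdots(1/p_i)^{q^{m-1}},
\end{equation}
so $1\in W$. It is enough to show that $tW\subseteq W$, for then $W$ contains every polynomial in $t$ and so $|S|=\dim W$.

Take a product~\eqref{eq:product} with every $r_j$ basic and write it as $r_0w$, where $w=r_1^q\cdots r_{m-1}^{q^{m-1}}$. Some $p_i$ is not among the $m-1$ denominators of $r_1,\dots,r_{m-1}$ and is therefore coprime to each of them. By partial fractions, $r_j/p_i\in R$ for $1\leq j\leq m-1$. Multiplying $w$ by~\eqref{eq:one} now gives
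\[
w=b_i\,(1/p_i)(r_1/p_i)^q\cdots(r_{m-1}/p_i)^{q^{m-1}}\in W.
\]
Finally, division with remainder gives $tr_0=c+r$ with $c\in K$ and $r\in R$, so $tr_0w=cw+rw\in W$.
\end{proof}

If each edge $xy$ is given the colour $x+y$, then the copies of a tree with a given pattern depend on one parameter in $K$. We pin this parameter down by also recording the norm of an irreducible quadratic form in $x$ and $y$. A form of this kind was itself used as the colour in~\cite{GJXZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $q$ be the least power of $3$ with $q^m>2n$ and fix a non-square $\varepsilon\in K$. Choose a vertex set $V$ of $n$ non-zero elements of $K$, no two of which sum to zero. Give the edge $xy$ the colour
\[
\Bigl(x+y,\ N\bigl((x-y)^2-\varepsilon(x+y)^2\bigr)\Bigr)\in K\times\F_q.
\]
The first coordinate makes this proper, and there are at most $q^{m+1}=O(n^{(m+1)/m})$ colours.

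Let $T$ be a tree with $m$ edges and bipartition $A\cup B$, and fix a copy $(x_v)$ of $T$. Any copy with the same pattern has the same sum along each edge. As $T$ is connected, it is therefore obtained, for some $z\in K$, by adding $z/2$ to $x_u$ for all $u\in A$ and subtracting $z/2$ from $x_v$ for all $v\in B$. For each edge $e=uv$ with $u\in A$ and $v\in B$, the second coordinate of the colour gives
\[
N(p_e(z))=N(p_e(0)),\qquad\text{where } p_e(t)=(t+x_u-x_v)^2-\varepsilon(x_u+x_v)^2.
\]
Each $p_e$ is irreducible, since $x_u+x_v\neq0$ and $\varepsilon$ is a non-square. The $p_e$ are also distinct. Indeed, if $p_e=p_{e'}$ with $e'=u'v'$, $u'\in A$ and $v'\in B$, then
\[
x_u-x_v=x_{u'}-x_{v'}\qquad\text{and}\qquad x_u+x_v=\pm(x_{u'}+x_{v'}).
\]
The minus sign gives $x_u=-x_{v'}$, contrary to the choice of $V$, while the plus sign gives $e=e'$. By Lemma~\ref{lem:norm}, there are at most $(2m)^m$ choices for $z$, and so at most $(2m)^m$ copies with this pattern.
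\end{proof}

When $m=2$, an even simpler colouring gives the best possible number of repeats. It makes the edges of each colour diameters of a circle, and two distinct circles meet at most twice.

\begin{prop}\label{prop:three}
If $T$ is a tree with at least two edges, then $f_3(n,T)=O(n^{3/2})$.
\end{prop}

\begin{proof}
Let $q$ be the least power of $3$ with $q^2\geq n$. Take $n$ vertices in $\F_{q^2}$ and give $xy$ the colour $(x+y,(x-y)^{q+1})\in\F_{q^2}\times\F_q$. If $x$ lies on two edges with colours $(s,r)$ and $(s',r')$, then $c=s-s'\neq0$, and $w=2x-s$ satisfies $w^{q+1}=r$ and $(w+c)^{q+1}=r'$. Expanding the second equation and multiplying by $w$, we get
\[
c^qw^2+(r+c^{q+1}-r')w+cr=0.
\]
So there are at most two choices for $x$, and the path with two edges does not have three repeats.
\end{proof}

For the lower bounds, we use the auxiliary graph of Conlon and Tyomkyn, in the ordered form used by Janzer~\cite{Ja}. Its vertices are the $k$-tuples of distinct vertices of a coloured $K_n$. Two tuples $x$ and $y$ are adjacent if they are disjoint and $x_1y_1,\dots,x_ky_k$ all have the same colour. Call a subgraph \emph{clean} if its tuples are pairwise disjoint. A clean copy of $H$ yields $k$ repeats of $H$, one in each coordinate. A neighbour of $x$ is determined by any one of its coordinates, so
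\begin{equation}\label{eq:meet}
\text{any given tuple meets at most $k^2$ neighbours of any given vertex.}
\end{equation}

\begin{lemma}\label{lem:aux}
If $k\geq2$ and the colouring has $C\leq n(n-1)/(4k)$ colours, then the auxiliary graph has a subgraph $F$ with minimum degree $\delta(F)=\Omega(n^k/C^{k-1})$.
\end{lemma}

\begin{proof}
A colour class with $s$ edges contributes $2^ks(s-1)\cdots(s-k+1)\geq(2\max\{s-k,0\})^k$ to the sum of the degrees. The average class has $\bar s=\binom n2/C\geq2k$ edges, so by convexity this sum is at least $C\bar s^{\,k}$. There are at most $n^k$ vertices, and every graph has a subgraph whose minimum degree is at least half the original average degree.
\end{proof}

Together with Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:three}, the next statement proves Theorem~\ref{thm:trees}. Both arguments are essentially those of~\cite{CT}.

\begin{prop}\label{prop:lower}
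If $T$ is a tree with $m$ edges and $k\geq2$, then $f_k(n,T)=\Omega(n^{k/(k-1)})$ and $f_k(n,T)=\Omega(n^{(m+1)/m})$.
\end{prop}

\begin{proof}
Take a colouring with $C$ colours and no $k$ repeats of $T$. For the first bound, we may assume that Lemma~\ref{lem:aux} applies. If $\delta(F)>k^2m$, then~\eqref{eq:meet} lets us build a clean copy of $T$ one leaf at a time. Hence $n^k/C^{k-1}=O(1)$.

For the second bound, note that a copy of $T$ meets at most $(m+1)^2$ copies with the same pattern, itself included. Considering a maximal disjoint family, we see that each pattern has at most $(k-1)(m+1)^2$ copies. There are $\Omega(n^{m+1})$ copies and at most $C^m$ patterns, so $C^m=\Omega(n^{m+1})$.
\end{proof}

\section{Cycles}\label{sec:cycles}

We now prove Theorem~\ref{thm:main}(i), which immediately implies Theorem~\ref{thm:cycles}. As in the construction for three repeats of a tree in~\cite[Theorem 3.5]{CT}, the vertices are points of a plane and the colours are interpolating polynomials. The new feature is that the value interpolated at each end of an edge is shifted by the first coordinate of the other end. This leads to the equations~\eqref{eq:henon} below. They are modelled on the fixed-point equations for a composition of H\'enon maps, whose solutions were counted by Friedland and Milnor~\cite{FM}.

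\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $q$ be the least power of $3$ with $q(q-1)\geq n$ and take $n$ vertices $(a,b)\in\F_q^2$ with $a\neq0$. Consider the edge joining $(a,b)$ and $(a',b')$. If $a\neq a'$, its colour is the quartic $P(t)=t^4+\alpha t^3+\beta t^2$ satisfying
\begin{equation}\label{eq:colour}
b=P(a)+a'\qquad\text{and}\qquad b'=P(a')+a.
\end{equation}
There is exactly one such $P$, as this linear system in $\alpha,\beta$ has determinant $(aa')^2(a-a')\neq0$. If $a=a'$, the colour is the quadratic
\[
Q(t)=a+(t-b)(t-b'),
\]
so that $a=Q(b)=Q(b')$. Both rules are symmetric in the two ends, and they use at most $2q^2=O(n)$ colours. The colouring is proper. Indeed, given $(a,b)$ and $P$, equation~\eqref{eq:colour} determines $a'$ and then $b'$. Given $(a,b)$ and $Q$, the coefficient of $t$ in $Q$ determines $b'$.

Fix a pattern of $C_\ell$ and consider the copies $(a_1,b_1),\dots,(a_\ell,b_\ell)$ with this pattern. Suppose first that the two edges at some vertex $i$ have quadratic colours $Q\neq Q'$. Then $b_i$ is a root of the non-zero polynomial $Q-Q'$ of degree at most one, and $a_i=Q(b_i)$. This determines one vertex, so there is at most one copy.

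Otherwise, each vertex $i$ has a neighbour $j$ on the cycle such that $ij$ has a quartic colour $P$. Then $b_i=P(a_i)+a_j$, so the copy is determined by $a_1,\dots,a_\ell$. Let $h$ be the other neighbour of $i$. If $ih$ has a quartic colour $P'\neq P$, then
\begin{equation}\label{eq:henon}
(P-P')(a_i)=a_h-a_j,
\end{equation}
where $P-P'$ has degree $2$ or $3$. If $ih$ has a quadratic colour $Q$, then
\[
Q\bigl(P(a_i)+a_j\bigr)=a_i,
\]
where the left-hand side is $a_i^8$ plus terms of smaller total degree. Thus, for every $i$, the pattern gives an equation expressing $a_i^{d_i}$, with $d_i\in\{2,3,8\}$, as a polynomial of smaller total degree in $a_1,\dots,a_\ell$. By Lemma~\ref{lem:powers}, there are at most $8^\ell$ copies with this pattern.
\end{proof}

\section{Two Repeats}\label{sec:two}

It remains to prove Theorem~\ref{thm:two}. The following bound was obtained in~\cite{CT} from the Local Lemma and Vizing's theorem. Rosenfeld's counting method~\cite{Ro} gives it directly.

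\begin{prop}\label{prop:count}
If $H$ has $v$ vertices and $e$ edges, then $f_2(n,H)=O(n+n^{(2v-2)/e})$.
\end{prop}

\begin{proof}
Let $D$ be the least integer with $D\geq4n$ and $D^e\geq4en^{2v-2}$. For a spanning subgraph $G$ of $K_n$, let $g(G)$ count the colourings of $G$ from a palette of $2D$ colours without two repeats of $H$ in $G$. We show by induction on the number of edges that $g(G)\geq Dg(G-xy)$ for every edge $xy$ of $G$. As the empty graph has $g=1$, this gives $g(K_n)>0$.

There are $2Dg(G-xy)$ ways to take a colouring counted by $g(G-xy)$ and assign a colour to $xy$. At most $2ng(G-xy)$ of them are not proper. Every other failure contains two repeats, the first of which uses $xy$, and these can be placed in at most $2en^{2v-2}$ ways. Given the placement, the colours of the first copy can be read from the second, so the failure is determined by the colours outside the first copy. Applying the induction hypothesis $e-1$ times, these can be chosen in at most $D^{1-e}g(G-xy)$ ways. Hence
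\[
g(G)\geq\bigl(2D-2n-2en^{2v-2}D^{1-e}\bigr)g(G-xy)\geq Dg(G-xy).\qedhere
\]
\end{proof}

The next bound was deduced in~\cite{CT} from a theorem of Faudree and Simonovits~\cite{FS}, and was later generalised in~\cite{Ja}. We use instead the familiar division of pairs of vertices into light and heavy ones (see, for instance,~\cite{CL}).

\begin{prop}\label{prop:C6}
We have $f_2(n,C_6)=\Omega(n^{4/3})$.
\end{prop}

\begin{proof}
Take a colouring with $C$ colours and no two repeats of $C_6$. We may assume that Lemma~\ref{lem:aux} applies with $k=2$. It gives a graph $F$ with minimum degree $\delta=\Omega(n^2/C)$ and no clean $6$-cycle. By~\eqref{eq:meet}, requiring a neighbour of a vertex to be disjoint from a given tuple excludes at most $4$ choices.

Call two distinct vertices of $F$ a \emph{heavy} pair if they have more than $12$ common neighbours. For each edge $pb$ of $F$, at most $8$ neighbours of $p$ form a heavy pair with $b$. Otherwise, we could choose two of them, $a$ and $c$, with $a,b,c$ pairwise disjoint. We could then choose a common neighbour $s$ of $a,b$ disjoint from $p,c$, and a common neighbour $t$ of $b,c$ disjoint from $p,a,s$. This would give the clean $6$-cycle $pasbtc$.

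Fix a vertex $w$ and call a clean path $wxyz$ \emph{light} if neither $\{w,y\}$ nor $\{x,z\}$ is heavy. Choosing $x,y,z$ in turn, we find at least $(\delta-16)^3$ light paths. Given one of them, $wxyz$, every light path $wx'y'z$ has $x'$ or $y'$ meeting $x$ or $y$, as there is no clean $6$-cycle. At most $8$ neighbours $x'$ of $w$ meet $x$ or $y$, and each lies on at most $12$ light paths $wx'y'z$. The same holds for $y'$, so at most $192$ light paths end at $z$. Therefore $(\delta-16)^3\leq192n^2$, which gives $C=\Omega(n^{4/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Every forest lies in a tree, so it has $f_2(n,H)=\Theta(n^2)$ by Proposition~\ref{prop:lower}. If $H$ contains $C_\ell$, then $f_2(n,H)=O(n^{2-2/\ell})$ by Proposition~\ref{prop:count}. This proves (i) and, with Proposition~\ref{prop:C6}, also (iv). Part (iii) is a special case of Proposition~\ref{prop:count}.

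For (ii), we follow~\cite{CT}. Let $n'\in\{n,n+1\}$ be odd, take $n$ vertices in $\Z_{n'}$ and give $xy$ the colour $x+y$. Two copies of a cycle with the same pattern differ alternately by $z$ and $-z$ for some $z$. If the cycle is odd, then $2z=0$, so the copies coincide.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection*{Trees}
By Theorems~\ref{thm:trees}(i) and~\ref{thm:main}(ii), the least $k$ with $f_k(n,T)=O(n^{(m+1)/m})$ lies between $m+1$ and $(2m)^m+1$ for every $m$-edge tree $T$. Conlon and Tyomkyn suggest that $m+1$ may be the truth. Is there at least an upper bound polynomial in $m$ when $T$ is a path?

\subsection*{Even cycles}
Ge, Jing, Xu and Zhang~\cite{GJXZ} asked for estimates on the least $k$ with $f_k(n,C_{2\ell})=O(n)$. Janzer's bound $f_k(n,C_{2\ell})=\Omega(n^{\frac{k}{k-1}\cdot\frac{\ell-1}{\ell}})$ from~\cite{Ja} shows that it is at least $\ell$, and Theorem~\ref{thm:main}(i) shows that it is at most $64^\ell+1$. Does it grow subexponentially in $\ell$?

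\end{document}
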